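\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[a4paper,margin=2.6cm]{geometry}
\usepackage[colorlinks=true]{hyperref}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}
\newcommand{\eps}{\varepsilon}
\newcommand{\E}{\mathbb E}
\newcommand{\Prob}{\mathbb P}

\begin{document}
\title{\bf The condensate of the Kingman model in a finite population.}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
In infinite-population models of selection and mutation, a positive fraction of the population may condense at the largest fitness. We determine what this condensate is in a Wright--Fisher population of $N$ individuals with a fixed mutation probability. The mutation kernel may depend on the parent and vary periodically, and mutant fitnesses have a power tail of exponent $a>1$ at their maximum. Before time $N^{1/a}$, the condensate is a Gamma-shaped wave made of small families. After that time, up to a logarithmic factor, it is a single family. The fitness of this family follows an explicit record law until time $N^a$. It then moves as a reversible jump process whose equilibrium is again a Gamma law. Outside the condensation phase, no family is macroscopic.
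\end{abstract}

\medskip
Kingman's house-of-cards model \cite{K} describes the fitness distribution of an infinite population under selection and mutation. When selection dominates, an atom builds up at the largest fitness. This condensation also occurs with parent-dependent mutations \cite{BB}, with random mutation probabilities \cite{Y}, and in periodic environments, for which Coron and H\'enard \cite{CH} found an explicit criterion. Waxman and Peck \cite{WP} read the atom as one optimal genotype that becomes common. In a finite population with a continuous mutation law, however, nobody ever has the optimal fitness, and every genotype is eventually lost. Three questions follow. Does the condensate survive? Is it one genotype or many? How close does it get to the optimum?

For the deterministic model, Dereich and M\"orters \cite{DM} showed that the atom forms as a wave with the shape of a Gamma distribution, and \cite{BDM} extends this to other equations. The stochastic results concern growing populations. In the branching house-of-cards model, Dereich, Mailler and M\"orters \cite{DMM} proved that the largest family is asymptotically negligible in probability, so that the winner does not take it all. Macroscopic families do appear in a modified network model \cite{FJ}. The model of constant size was studied by Park and Krug \cite{PK}, mainly for unbounded fitnesses, through simulations and an approximation by a ``diluted record process'' for small mutation probabilities. We know of no rigorous description of its condensate.

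Here we answer the three questions for the model of constant size. We allow periodic and parent-dependent mutations, and the mutation probability stays fixed as the population size $N$ grows. The condensate persists at all times, and after a polynomial time the winner takes all of it. We find the law of its fitness on every time scale, apart from one window of logarithmic width.

\section{Model and main result}

\subsection{The infinite population and its condensate}

Individuals carry a trait in a compact metric space $E$. The fitness $f:E\to[0,1]$ is continuous and equals $1$ at a single point $o$. We call $\eps=1-f$ the \emph{load}, and write $\mu(\phi)=\int\phi\,d\mu$. Let $q$ be a probability measure on $E$ without atoms, such that $q(f=0)=0$.

The environment is a $k$-periodic sequence $(\beta_n,J_n)_{n\in\mathbb Z}$. In generation $n$, the child of a parent with trait $x$ mutates with probability $\beta_n\in(0,1)$, and then draws its trait from the probability measure $J_n(x,y)q(dy)$. We assume throughout:
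\begin{itemize}
\item[(H1)] Near $0$, the law of $\eps$ under $q$ has a density equivalent to $c_q\eps^{a-1}$, with $c_q>0$ and $a>1$.
\item[(H2)] Each $J_n$ is continuous, $J_n(o,o)>0$, and there is a constant $C$ such that $J_n(x,y)\leq CJ_n(x',y)$ for all $x,x',y$.
\end{itemize}
An infinite population follows the recursion $p_n=\Theta_n(p_{n-1})$, where
\begin{equation}\label{rec}
\Theta_n(p)(dy)=(1-\beta_n)\frac{f(y)p(dy)}{p(f)}+\beta_n\frac{\int f(x)J_n(x,y)p(dx)}{p(f)}\,q(dy).
\end{equation}
Initial conditions always satisfy $p_0(f)>0$.

With $E=[0,1]$, $f(x)=x$ and $J_n$ independent of $x$, this is the periodic model of \cite{CH} with mutation laws $q_n=J_nq$. Kingman's model is the case $k=1$. Another example is Fisher's geometric model on a ball of $\mathbb R^d$, $d\geq3$. There $q$ is uniform, mutations are Gaussian steps conditioned to stay in the ball, and $f>0$ is smooth with a non-degenerate interior maximum. Then $a=d/2$.

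Set $\kappa_n(x,y)=\frac{\beta_n}{1-\beta_n}f(x)J_n(x,y)$ and $\kappa^o_n=\kappa_n(o,\cdot)$. On $k$-periodic sequences $g=(g_n)$ of continuous functions, define
\[
(Ag)_n=\sum_{m<n}T_{n,m}g_m,\qquad T_{n,m}h(y)=\int h(x)f(x)^{n-1-m}\kappa_n(x,y)\,q(dx).
\]
By (H1), $n^aq(f^nh)\to c_q\Gamma(a)h(o)$ for every continuous $h$. Hence $\|T_{n,m}\|\leq C(n-m)^{-a}$ in the supremum norm, and $A$ is bounded. Let $\rho$ be its spectral radius.

The \emph{condensation phase} is $\rho<1$, which holds in particular when the $\beta_n$ are small. In this phase, set
\[
g^\bullet=\sum_{j\geq0}A^j\kappa^o,\qquad Y_n^\bullet=\delta_o+\sum_{j\geq0}f^jg^\bullet_{n-j}\,q,\qquad \alpha_n=\frac1{Y_n^\bullet(E)},\qquad \pi_n=\alpha_nY_n^\bullet .
\]
Then $(\pi_n)$ is a periodic solution of \eqref{rec}. Its only atom is the condensate, of mass $\alpha_n$, at $o$.

In the model of \cite{CH}, the range of $A$ consists of sequences $g_n=\beta_nU_nJ_n$. Substituting shows that $\rho<1$ exactly when some positive periodic $U$ satisfies $\sum_{j\geq0}\beta_{n-j}q_{n-j}(f^j)U_{n-j}<U_n$ for all $n$. This is the Perron eigenvalue criterion of that paper.

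Let $G_a$ be the distribution function of the Gamma law $y^{a-1}e^{-y}dy/\Gamma(a)$, and let $d_{BL}$ be the bounded Lipschitz distance. The first point below extends the wave of \cite{DM} to our setting.

\begin{proposition}\label{det}
Assume $\rho<1$. As $n\to\infty$:
\begin{itemize}
\item[(i)] If $p_0=q$, then $p_n(\eps\leq y/n)-\alpha_nG_a(y)\to0$ for every $y>0$.
\item[(ii)] Uniformly in $p_0$, we have $d_{BL}(p_n,\pi_n)\to0$ and $p_n(\eps\leq n^{-1/2})-\alpha_n\to0$.
\end{itemize}
\end{proposition}

\subsection{The model with a finite population}

The population now has $N$ individuals, with empirical trait distribution $P_n$. Given the past, generation $n$ consists of $N$ independent samples from $\Theta_n(P_{n-1})$. Unless stated otherwise, generation $0$ consists of $N$ independent samples from $q$.

A \emph{family} is the set of individuals with a given trait. Since $q$ has no atom, each mutant founds a new family. Let $X_n^{(1)}\geq X_n^{(2)}$ be the frequencies of the two largest families, and let $\eps^*_n$ be the load of the largest.

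The result involves an effective size, an effective mutation rate and a time scale:
\[
N_e=N\Big(\frac1k\sum_{i=1}^k\frac1{\alpha_i}\Big)^{-1},\qquad
\theta=\frac{c_q}k\sum_{i=1}^kg_i^\bullet(o),\qquad
\tau_N=\frac{(2N_e)^a}{\theta}.
\]
Let $\Phi(z)=z/(1-e^{-z})$, with $\Phi(0)=1$. Let $\xi$ be the Markov process on $[0,\infty)$ that jumps from $y$ to $dy'$ at rate
\begin{equation}\label{xi}
(y')^{a-1}\,\Phi(y-y')\,dy'.
\end{equation}
It is reversible for the Gamma law. The law of $\xi_t$ converges as the starting point tends to infinity (Lemma \ref{jump}), and we call the limit the law of $\xi_t$ \emph{started from infinity}.

\begin{theorem}\label{main}
Assume $\rho<1$, and let $n=n(N)\to\infty$ as $N\to\infty$. Then $d_{BL}(P_n,\pi_n)\to0$ in probability. Moreover, there is $b=b(a)$ such that the following holds.
\begin{itemize}
\item[(i)] \emph{(Many families)} If $n=o(N^{1/a})$, then in probability
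\[
X_n^{(1)}\to0\quad\text{and}\quad P_n(\eps\leq y/n)-\alpha_nG_a(y)\to0\quad\text{for every }y>0.
\]
\item[(ii)] \emph{(One family)} If $n\geq N^{1/a}(\log N)^b$, then in probability
\[
X_n^{(1)}-\alpha_n\to0\quad\text{and}\quad X_n^{(2)}\to0 .
\]
In this case the load of the largest family has the following limits in distribution.
\begin{itemize}
\item[(a)] If $n=o(N^a)$, then $(2\theta N_en)^{1/(a+1)}\eps_n^*$ converges to the law with density
\[
y^{a-1}\int_y^\infty\exp\Big(-\frac{z^{a+1}}{a(a+1)}\Big)dz,\qquad y>0.
\]
\item[(b)] If $n/\tau_N\to t\in(0,\infty)$, then $2N_e\eps_n^*$ converges to $\xi_t$ started from infinity.
\item[(c)] If $n/N^a\to\infty$, then $2N_e\eps^*_n$ converges to the Gamma law $G_a$, for any initial populations. The finite-dimensional marginals of $(2N_e\eps^*_{n+\lfloor t\tau_N\rfloor})_{t\geq0}$ converge to those of the stationary process $\xi$.
\end{itemize}
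\end{itemize}
\end{theorem}

Since (c) allows any initial population, it also describes the population in its periodic stationary regime. The threshold $\rho<1$ is sharp.

\begin{theorem}\label{none}
If $\rho\geq1$ and $n=n(N)\to\infty$, then $X_n^{(1)}\to0$ in probability, for any initial populations.
\end{theorem}

The Gamma law appears twice in Theorem \ref{main}. In (i) it is a deterministic profile across many families, of width $1/n$. In (c) it is the law of the random load of one family, of order $1/N$. The recursion \eqref{rec} gives the correct mass of the condensate at all times. It gives the wrong load after time $N^{1/a}(\log N)^b$, which is far earlier than the usual time scale $N$ of genetic drift. We do not describe the composition of the condensate between times of order $N^{1/a}$ and $N^{1/a}(\log N)^b$.

\subsection{Comparison with the limit of rare mutations}

In Kingman's original model,
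\[
\alpha=1-\beta\int\frac{q(dx)}{1-x},\qquad N_e=\alpha N,\qquad \theta=c_q\beta/\alpha .
\]
The rates \eqref{xi} are familiar from the limit of rare mutations. There the population is monomorphic, and each mutant fixes with Kimura's probability \cite{Ki}. See \cite{T} for the house-of-cards case, \cite{SH} for the equilibrium law, and \cite{CL} for a rigorous limit of this kind.

In our setting about $\beta N$ mutants are born in each generation, and a fraction $1-\alpha$ of the population is spread over small families. Theorem \ref{main} shows that the rare-mutation dynamics is nevertheless asymptotically exact for the condensate, with $(N,\beta)$ replaced by $(\alpha N,\beta/\alpha)$. The value of $N_e$ agrees with two heuristics: only the least loaded class counts \cite{C}, and a periodic size acts through its harmonic mean \cite{OW}. Point (c) also resembles the motion of the condensate in the zero-range process \cite{AGL}. That analysis uses reversibility and an explicit stationary law, and ours uses neither.

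\medskip
Section \ref{proofs} proves Theorem \ref{main}. We first treat the recursion and its approximation over short times. We then show, one scale at a time, that the whole condensate lies in a very thin layer near the optimum. Mutants seldom land in this layer, so it becomes a single family and is then invaded by one family at a time. Section \ref{add} proves Theorem \ref{none}. The Appendix contains the estimates on binomial chains and on the limiting jump processes.

\section{Proofs}\label{proofs}

In this section $\rho<1$. We write $L=\log N$, and $c,C$ denote positive constants depending only on the model. An event holds \emph{with overwhelming probability} (w.o.p.) if its complement has probability $O(N^{-j})$ for every $j$, uniformly in the other parameters. Polynomially many such events hold simultaneously w.o.p. Time $0$ may be any phase of the period.

\subsection{The recursion and proof of Proposition \ref{det}}

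Write $\mu\kappa_n=\int\mu(dx)\kappa_n(x,\cdot)$ and $Q_n\mu=f\mu+(\mu\kappa_n)q$. Then $\Theta_n(p)$ is $Q_np$ divided by its total mass. The measures $Y_n=Q_n\cdots Q_1Y_0$ and the functions $g_n=Y_{n-1}\kappa_n$ satisfy
\begin{equation}\label{ren}
Y_n=f^nY_0+\sum_{m=1}^nf^{n-m}g_m\,q,\qquad
g_n=(f^{n-1}Y_0)\kappa_n+\sum_{m=1}^{n-1}T_{n,m}g_m .
\end{equation}
Let $v=\sum_jA^j1$. It is bounded, $v\geq1$, and $Av=v-1\leq\zeta v$ for some $\zeta<1$. By induction, source terms bounded by $M$ in the second equation give $|g_n|\leq Mv_n$. In particular,
\begin{equation}\label{mass}
Y_n(E)\leq CY_0(E)\quad\text{for all }n.
\end{equation}

\begin{lemma}\label{wave}
Let $Y_0=hq$, with $h\geq0$ continuous and $h(o)>0$. There is $B>0$ such that
\[
n^aY_n/B=W_n+(Y_n^\bullet-\delta_o)+o(1)\quad\text{in total variation},
\]
where $W_n$ is a positive measure whose image under $x\mapsto n\eps(x)$ converges weakly to the Gamma law. This is uniform over compact sets of such functions $h$.
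\end{lemma}

\begin{proof}
We use the ``one big jump'' argument for defective renewal equations, cf.\ \cite{CNW}. Put $g_0=h$, so that $g_n=\sum_{0\leq m<n}T_{n,m}g_m$ for $n\geq1$. Sum this over $n\leq n'$ in each residue class modulo $k$. The vector $S$ of partial sums satisfies $S\leq\|h\|+AS$, hence $S\leq\|h\|v$. By (H2), $\|g_n\|\leq Cg_n(o)$ for $n\geq1$. Therefore $\sum_n\|g_n\|\leq C\|h\|$.

Let $e_n=n^a\|g_n/v_n\|$, and choose $c_1<1$ with $\zeta c_1^{-a}<1$. Splitting the sum defining $g_n$ at $m=c_1n$ gives
\[
e_n\leq C\|h\|+\zeta c_1^{-a}\max_{m<n}e_m .
\]
Hence $e_n\leq C\|h\|$ for all $n$.

Set $B=c_q\Gamma(a)\sum_mg_m(o)$. By dominated convergence, $n^a\sum_{m\leq n/2}T_{n,m}g_m-B\kappa_n^o\to0$ uniformly on $E$. Since $g^\bullet=\kappa^o+Ag^\bullet$, the bounded sequence $d_n=n^ag_n-Bg_n^\bullet$ satisfies
\[
d_n=o(1)+\sum_{n/2<m<n}T_{n,m}d_m .
\]
Thus $\limsup\|d_n/v_n\|\leq\zeta\limsup\|d_n/v_n\|$, and $d_n\to0$.

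Take $W_n=B^{-1}n^a\sum_{m\leq n/2}f^{n-m}g_mq$. Dominated convergence and (H1) give its limit. By $d_n\to0$, the terms with $m>n/2$ give $Y_n^\bullet-\delta_o+o(1)$. Uniformity holds because, before division by $B$, all these quantities are linear in $h$ and bounded by $C\|h\|$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{det}]
Point (i) is Lemma \ref{wave} with $h=1$.

For (ii), linearity makes $p_n$ a mixture of solutions started from Dirac masses, so we may take $p_0=\delta_x$. Let $r=\lfloor n^{3/4}\rfloor$, and decompose according to the time of the first mutation:
\[
Y_n=\sum_{m=1}^{n-r}f(x)^{m-1}Q_n\cdots Q_{m+1}\big(\kappa_m(x,\cdot)q\big)+f(x)^{n-r}Q_n\cdots Q_{n-r+1}\delta_x .
\]
The functions $J_m(x,\cdot)$ form a compact set, and $n-m\geq r\gg n^{1/2}$. By Lemma \ref{wave}, each term of the sum, once normalized, satisfies both claims uniformly.

The term $m=1$ has mass at least $cf(x)n^{-a}$. By \eqref{mass}, the last term is therefore negligible if $\eps(x)>n^{-4/5}$. If $\eps(x)\leq n^{-4/5}$, then $x\to o$ and $f(x)^r\to1$. Over $r$ steps, the source terms in \eqref{ren} for $\delta_x$ and for $\delta_o$ then differ by $o(1)$. For $\delta_o$, the functions $g_m$ increase to $g^\bullet_m$ along each residue class. Hence
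\[
Q_n\cdots Q_{n-r+1}\delta_x=\delta_x+(Y_n^\bullet-\delta_o)+o(1)
\]
in total variation, and this term also satisfies both claims.
\end{proof}

\subsection{Short times and proof of Theorem \ref{main}(i)}

We weight the population by the products of its mean fitnesses, as is done for the recursion in \cite{K,CH}. For particle systems this gives a standard martingale \cite{DMo}.

\begin{lemma}\label{short}
Let $\phi:E\to[0,1]$ be measurable, possibly depending on $N$.
\begin{itemize}
\item[(i)] If $p_0=q$ and $n=o(N^{1/a})$, then $P_n(\phi)-p_n(\phi)\to0$ in probability.
\item[(ii)] Take any initial population and $p_0=P_0$. If $n$ is at most a fixed power of $L$, then $|P_n(\phi)-p_n(\phi)|\leq N^{-1/3}$ w.o.p. For bounded $n$, this also holds when $\rho\geq1$.
\end{itemize}
\end{lemma}

\begin{proof}
Suppose that generation $0$ is an independent sample from $p_0$, and let $Y_0=p_0$. Put
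\[
Z_m=\prod_{j=1}^m\frac{P_{j-1}(f)}{1-\beta_j},\qquad \phi_m(x)=(Q_n\cdots Q_{m+1}\delta_x)(\phi),\qquad S_m=Z_mP_m(\phi_m).
\]
The weight $Z_m$ is known at time $m-1$, and the conditional mean of $Z_mP_m$ is $Q_m(Z_{m-1}P_{m-1})$. So $(S_m)$ is a non-negative martingale, going from $S_{-1}=Y_n(\phi)$ to $S_n=Z_nP_n(\phi)$. By \eqref{mass}, $0\leq\phi_m\leq C$. Hence the $m$-th increment has conditional variance at most $CZ_mS_{m-1}/N$.

(i) Lemma \ref{wave} gives $\E Z_m=Y_m(E)\asymp(1+m)^{-a}$. Thus $\sum_mZ_m$ is tight, and so is $n^a\max_mS_m$, by the maximal inequality. The sum of the conditional variances is therefore $O(n^{-a}/N)$ in probability, which is $o(n^{-2a})$. It follows that $Z_nP_n(\phi)=Y_n(\phi)+o(n^{-a})$ in probability. Divide by the same relation for $\phi=1$.

(ii) After shifting time by one generation, we may assume that generation $0$ is sampled from some $p_0\geq cJ_0(o,\cdot)q$. Then $Y_n(E)\geq c(1+n)^{-a}$. By Hoeffding's inequality, w.o.p.\ the $m$-th increment is at most $CZ_mL/\sqrt N$ in absolute value. Using this with $\phi=1$ and each horizon $m\leq n$ gives $Z_m\leq C$ by induction. Hence $|Z_nP_n(\phi)-Y_n(\phi)|\leq CnL/\sqrt N$, and we divide as before. For bounded $n$, \eqref{mass} is trivial whatever $\rho$.
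\end{proof}

Apply Lemma \ref{short}(ii) and Proposition \ref{det}(ii) between times $n-T$ and $n$, with $T$ fixed and large. This gives $d_{BL}(P_n,\pi_n)\to0$ in probability whenever $n\to\infty$.

If $n=o(N^{1/a})$, Lemma \ref{short}(i) and Proposition \ref{det}(i) give the Gamma profile. Since $G_a$ is continuous, all families with load at most $y/n$ are negligible. The limit points of the restriction of $P_n$ to $\{\eps>y/n\}$ have no atom larger than $1-G_a(y)$. Letting $y\to\infty$ gives $X^{(1)}_n\to0$, which proves Theorem \ref{main}(i).

\subsection{Localization of the condensate}

For small $\sigma$, the \emph{layer} $H_\sigma$ is the set of individuals with load at most $\sigma$. Let $M_n$ be its size, and let $\bar\eps_n$ and $V_n$ be the mean and variance of the load in it. Put $c_0=\min_i\alpha_i/2$.

Given the past and $M_{n+1}$, the members of the layer at time $n+1$ are independent. Each is a mutant with load in $d\eps$ with some probability $u_{n+1}(d\eps)$. Otherwise it copies a member of the layer at time $n$, chosen in proportion to fitness. If $M_n\geq c_0N$, then (H1) and (H2) give
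\begin{equation}\label{u}
c\,\eps^{a-1}d\eps\leq u_{n+1}(d\eps)\leq C\,\eps^{a-1}d\eps\quad\text{on }[0,\sigma].
\end{equation}
Frequencies within the layer are thus binomial chains in the sense of the Appendix, as long as $M_n\geq c_0N$. When a hypothesis of this kind is known only up to a stopping time, we continue the chain artificially so that it always holds. The resulting estimates apply to the true chain until that time.

Let $n_*=\lceil L^{20/(a-1)}\rceil$ and $\sigma_0=n_*^{-1/2}$, so that $\sigma_0^{a-1}\leq L^{-10}$.

\begin{proposition}\label{loc}
There is $b_1=b_1(a)$ with the following property. Set
\[
\sigma(t)=L^{b_1}\big(t^{-1}+(Nt)^{-1/(a+1)}\big).
\]
For any initial population, w.o.p.
\[
P_n(\eps\leq\sigma(t))=\alpha_n+o(1)\quad\text{and}\quad d_{BL}(P_n,\pi_n)=o(1),
\]
uniformly over $t\leq\tau_N$ with $\sigma(t)\leq\sigma_0$ and over $n\in[t,N^{a+1}]$.
\end{proposition}

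\begin{proof}
Apply Lemma \ref{short}(ii) and Proposition \ref{det}(ii) between times $n-n_*$ and $n$, using a finite net of Lipschitz functions for $d_{BL}$. This gives both estimates with $\sigma_0$ in place of $\sigma(t)$, for $n_*\leq n\leq N^{a+1}$.

We now halve the width of the layer. Let $L^{4a+11}/N\leq\sigma\leq\sigma_0$, and suppose that $H_\sigma$ has at least $c_0N$ members from some time $t_0$ on. Put
\[
s=\sigma/L^4,\qquad w_\sigma=\big\lceil L^2/(Ns^{a+1})\big\rceil+CL/s .
\]
We claim that w.o.p.\ $\bar\eps_n\leq4s$ for all $n\in[t_0+w_\sigma,N^{a+1}]$.

\emph{The mean load is often small.} Let $\varphi_n$ be the frequency of $H_s$ within $H_\sigma$. While $\bar\eps_n\geq3s$, selection multiplies it by at least $1+2s$. By \eqref{u} and $\sigma^a=o(s)$, the conditional mean of $\varphi_{n+1}$ is then at least $(1+s)\varphi_n+cs^a$. By Lemma \ref{bin}(iii), w.o.p.\ every interval of length $w_\sigma$ contains a time at which $\bar\eps_n<3s$.

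\emph{The mean load increases slowly.} Selection changes the mean load to $\bar\eps_n-V_n/(1-\bar\eps_n)$. The load of one member of the next layer therefore has
\begin{equation}\label{fisher}
\text{mean}\leq\bar\eps_n-V_n+C\sigma^{a+1},\qquad\text{variance}\leq2V_n+C\sigma^{a+2}.
\end{equation}
Take $\lambda=c_0N/4$, so that $\lambda/M_{n+1}\leq1/4$. From $e^z\leq1+z+z^2$ for $|z|\leq1$, the conditional mean of $e^{\lambda\bar\eps_{n+1}}$ is at most $\exp(\lambda\bar\eps_n+C\lambda\sigma^{a+1})$. Hence w.o.p.
\[
\bar\eps_{n'}\leq\bar\eps_n+C\sigma^{a+1}(n'-n)+L^2/N\qquad\text{for }t_0\leq n\leq n'\leq N^{a+1}.
\]
Since $\sigma^{a+1}w_\sigma\leq CL^{4a+6}/N+CL^5\sigma^a=o(s)$, the claim follows.

By Markov's inequality, $H_{\sigma/2}$ then contains all but a fraction $8L^{-4}$ of $H_\sigma$. We iterate over $\sigma=2^{-j}\sigma_0$. There are $O(L)$ steps, so the total loss of mass is $O(L^{-3})$, and the bound $c_0N$ persists. The time needed to get below a width $\sigma$ is at most
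\[
n_*+CL^{4a+6}\big(\sigma^{-1}+(N\sigma^{a+1})^{-1}\big).
\]
If $b_1$ is large, this is at most $t$ when $\sigma=\sigma(t)\leq\sigma_0$. Also $\sigma(t)\geq2L^{4a+11}/N$ for $t\leq\tau_N$. Widths between two dyadic values are handled by monotonicity.
\end{proof}

\subsection{Emergence of a single family}

We fix a time unit $\tau$ and a load unit $\ell=(2\theta N_e\tau)^{-1/(a+1)}$, in one of two cases:
\begin{itemize}
\item[(A)] $N^{1/a}L^b\leq\tau=o(N^a)$, and generation $0$ is sampled from $q$. Then $2N_e\ell\to\infty$.
\item[(B)] $\tau=\tau_N$, and the initial population is arbitrary. Then $2N_e\ell=1$.
\end{itemize}
The small parameter is $\omega=N\ell^a\asymp1/(\tau\ell)$. It is $O(L^{-ab/(a+1)})$ in both cases. We write $\Lambda$ for any power of $L$ whose exponent depends only on $a$, and not on $b$. We choose $b$ last, so large that $\Lambda\sqrt\omega\to0$ for each of the finitely many $\Lambda$ below.

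Set $n_0=\lfloor\tau/L^{2b_1+2}\rfloor$, $\sigma=\sigma(n_0)$ and $\nu=N\sigma^a$. Then $\sigma/\ell\to\infty$, $N\sigma\geq L$, and
\begin{equation}\label{scales}
\sigma\leq\Lambda\ell,\qquad\nu\leq\Lambda\omega,\qquad\nu\sigma\tau\leq\Lambda,\qquad1/n_0\leq\Lambda\sigma\omega .
\end{equation}
From now on the layer is $H=H_\sigma$. It receives $O(\nu)$ mutants per generation on average.

We work on the event of Proposition \ref{loc}. By Hoeffding's inequality, we may also assume that $M_n/N$ is within $o(1)$ of its conditional mean. Since $P_{n-1}$ is close to $\pi_{n-1}$, the mutant part of $\Theta_n(P_{n-1})$ has density $\alpha_ng_n^\bullet+o(1)$ with respect to $q$. So, uniformly for $n_0<n\leq N^{a+1}$,
\begin{equation}\label{sharp}
M_n=(\alpha_n+o(1))N,\qquad u_n(d\eps)=(1+o(1))\,c_qg_n^\bullet(o)\,\eps^{a-1}d\eps .
\end{equation}
We call the layer \emph{pure} when it consists of a single family, its \emph{resident}.

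\begin{lemma}\label{pure}
There is a deterministic time in $[2n_0,4n_0]$ at which the layer is pure with probability tending to $1$. If generation $0$ is sampled from $q$, the load of the resident at that time, divided by $\ell$, tends to infinity in probability.
\end{lemma}

\begin{proof}
\emph{Step 1: survival of a family.} Put $s_t=\sigma(t\wedge n_0)$ if $t\geq1$ and this number is at most $\sigma_0$. Put $s_t=1$ otherwise, which concerns at most $\Lambda$ values of $t$. Consider a family of $H$ founded at time $t$, and apply Lemma \ref{bin}(i) to its frequency in the wider layer $H_{s_t}$. Conditionally on generation $t$,
\begin{equation}\label{surv}
\Prob(\text{the family reaches age }r)\leq C\Big(s_t+\frac1{1+r}\Big).
\end{equation}
The definitions of $\sigma(t)$ and $n_0$ give
\begin{equation}\label{sum}
\sum_{t\leq4n_0}s_t\leq\Lambda+CL^{b_1}(n_0/\tau)^{a/(a+1)}\omega^{-1}\leq\Lambda+\frac C{\omega L}.
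\end{equation}

Call a family \emph{old} once it has reached age $1/\sigma$. For fixed $K$, the expected number of families that are founded by time $4n_0$, have load at most $K\ell$ and become old is at most $CK^a\omega\sum s_t$. This tends to $0$. The resident found below is old, so this proves the second claim.

\emph{Step 2: the variance is small.} Summing \eqref{fisher} and using \eqref{scales},
\begin{equation}\label{var}
\frac1{n_0}\sum_{n=2n_0}^{4n_0}\E V_n\leq\frac\sigma{n_0}+C\sigma^{a+1}\leq\Lambda\sigma^2\omega .
\end{equation}

\emph{Step 3: one family dominates.} We first consider case (A). By \eqref{surv} and \eqref{sum}, the expected number of families in $H$ at any time $t\leq4n_0$ is at most $\Lambda$. For $\eta>0$, consider the families of $H$ founded at time $t$ with a load within $\eta$ of that of another family then present in $H$. By (H1), their expected number is at most $\Lambda N\sigma^{a-1}\eta$. Each becomes old with probability at most $Cs_t$, so the expected total number that do is at most $\Lambda\eta/\sigma$.

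Choose $\eta=\sigma/L^{b_2}$, with $b_2=b_2(a)$ so large that this bound tends to $0$. With probability tending to $1$, any two old families of $H$ alive at a common time before $4n_0$ then have loads more than $\eta$ apart.

Let $w=\lceil L^3/\eta\rceil$, so that $1/\sigma\leq w\leq\Lambda/\sigma\leq n_0$. By \eqref{var} and averaging, there is $n_1\in[2n_0,3n_0]$ such that
\begin{equation}\label{n1}
\E V_{n_1}+\frac1w\sum_{n=n_1}^{n_1+w}\E V_n\leq\Lambda\sigma^2\omega .
\end{equation}
At time $n_1$, the families that are not old have expected total frequency in $H$ at most $C\sigma^a\sum_{r\leq1/\sigma}(1+2\sigma)^r\leq C\sigma^{a-1}$. The families whose load is at distance at least $\eta/2$ from $\bar\eps_{n_1}$ have total frequency at most $4V_{n_1}/\eta^2$, whose mean is at most $\Lambda\omega$. At most one other family is present. Its frequency in $H$ therefore tends to $1$ in probability.

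In case (B), put $\eta=1/N$ and again $w=\lceil L^3/\eta\rceil\leq\Lambda/\sigma$. Let $h_n=1-\sum_j\varphi_{n,j}^2$, where the $\varphi_{n,j}$ are the frequencies of the families in $H$. Selection and mutation move these frequencies by a total of at most $C(\sqrt{V_n}+\sigma^a)$. Sampling then gives
\[
\E h_{n+1}\leq(1-1/N)\,\E h_n+C\big(\E\sqrt{V_n}+\sigma^a\big).
\]
Here $N\sigma\leq\Lambda$. By \eqref{scales} and \eqref{var}, the average of $\E h_n$ over $[2n_0,3n_0]$ is thus at most $\Lambda\sqrt\omega$. We can choose $n_1$ satisfying both \eqref{n1} and $\E h_{n_1}\to0$. Again one family has frequency tending to $1$.

\emph{Step 4: the other families disappear.} Let $\varphi_n$ be the frequency in $H$ of the largest family of $H$ at time $n_1$. The drift of $1-\varphi_n$ is at most $C(\sqrt{V_n}+\sigma^a)$. By \eqref{n1}, the sum of these bounds over $[n_1,n_1+w]$ has mean at most $\Lambda(\sqrt\omega+\sigma^{a-1})$, which tends to $0$. By the maximal inequality, $\varphi_n\geq1/2$ throughout this interval with probability tending to $1$.

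Pair this family with each other family of $H$ present at time $n_1$, and apply Lemma \ref{pair}(i). In case (B), all of them are extinct by time $n_1+w$. In case (A), all the old ones are. Any other family alive at time $n_1+w$ has age at most $w+1/\sigma$. By \eqref{surv}, the expected number of these is at most
\[
C\nu\sum_{r\leq w+1/\sigma}\Big(\sigma+\frac1{1+r}\Big)\leq\Lambda\omega .
\]
So the layer is pure at time $n_1+w$ with probability tending to $1$.
\end{proof}

\subsection{Replacements of the resident and proof of Theorem \ref{main}(ii)}

An \emph{episode} begins when a pure layer receives at least one mutant. The first such mutant in the order of sampling founds the \emph{challenger}. The other families founded in $H$, in that generation or later in the episode, are \emph{intruders}. The episode ends when the layer is pure again, or when the intruders reach total frequency $1/L$ in $H$. In the second case we say that it \emph{fails}. Let $D$ be its duration, truncated at $N^{a+1}$.

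\begin{lemma}\label{episode}
Conditionally on the past and on the start of an episode, $\E D\leq CL^4$, and the episode fails with probability at most $CL^4\sigma\nu$.
\end{lemma}

\begin{proof}
Let $\eps$ and $\eps'$ be the loads of the resident and the challenger. Put $R(z)=L^3/(|z|+1/N)$. Until the episode ends, these two families have at least $c_0N$ members together. By Lemma \ref{pair}(i), w.o.p.\ they coexist for at most $R(\eps-\eps')$ generations. By \eqref{surv}, their expected time of coexistence given $\eps'$ is therefore at most $C(L+\sigma R(\eps-\eps'))$. The load $\eps'$ has density at most $C/\sigma$ on $[0,\sigma]$, so this bound has mean at most $CL^4$.

After one of the two has died out, the episode continues only while some intruder is alive. An intruder of load $\eps''$ w.o.p.\ coexists with the surviving family for at most $R(\eps''-\eps)+R(\eps''-\eps')$ further generations. This time is also bounded by the intruder's lifetime. The same computation shows that each intruder adds at most $CL^4$ to the mean duration. The mean number of intruders is at most $C\nu(1+\E D)$. Hence
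\[
\E D\leq CL^4\big(1+\nu(1+\E D)\big),
\]
and the first claim follows because $\nu L^4\to0$.

The total frequency $\varphi$ of the intruders has initial mean $O(\sigma^a)$. Its conditional mean after one step is at most $(1+2\sigma)\varphi+C\sigma^a$. Lemma \ref{bin}(ii) bounds the failure probability by $CN\sigma^{a+1}(1+\E D)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}(ii)]
We start from the time given by Lemma \ref{pure} and work up to a fixed multiple of $\tau$. There are $O(\nu\tau)$ episodes on average. Lemma \ref{episode} and \eqref{scales} have three consequences.
\begin{itemize}
\item Some episode fails with probability $O(L^4\sigma\nu^2\tau)=O(\Lambda\omega)$, which tends to $0$.
\item The number of episodes and their total duration have mean $o(\tau)$.
\item A given generation falls within an episode with probability at most $C\nu\sum_{r\leq N^{a+1}}L^4/(1+r)$, which tends to $0$.
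\end{itemize}
So at any given time of order $\tau$, the layer is pure with probability tending to $1$. Its resident has frequency $\alpha_n+o(1)$ in the population. The rest of $P_n$ is close to $\pi_n-\alpha_n\delta_o$, which has no atom. This gives $X_n^{(1)}-\alpha_n\to0$ and $X_n^{(2)}\to0$ at such times, and identifies $\eps_n^*$ with the load of the resident.

\emph{Jump rates.} Suppose that the layer is pure at time $n-1$, with load $\eps$. By \eqref{sharp}, a challenger with load in $d\eps'$ appears at time $n$ with probability
\[
(1+o(1))\,\alpha_nN\,c_qg_n^\bullet(o)(\eps')^{a-1}d\eps',\qquad\eps'\leq\sigma .
\]
Unless the episode fails, the resident and the challenger have $(\alpha_m+o(1))N$ members together at each of its times $m$. After a failure we continue artificially, so that this remains true. Apply Lemma \ref{pair}(ii) with $1+s=(1-\eps')/(1-\eps)$ and $\varphi_0\sim1/(\alpha_nN)$. The probability that a challenger with load in $d\eps'$ appears at time $n$ and replaces the resident is
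\begin{equation}\label{rate}
(1+o(1))\,c_qg_n^\bullet(o)\,(\eps')^{a-1}\,\Phi\big((1+o(1))\,2N_e(\eps-\eps')\big)\,d\eps' .
\end{equation}

Contract each episode to its first generation, which changes time by $o(\tau)$ in probability. Measure time in units of $\tau$ and the resident's load in units of $\ell$, and call the resulting process $y^N$. Put $\gamma=2N_e\ell$, so that $\theta\tau\ell^a\gamma=1$. By \eqref{rate}, $y^N$ jumps from $y$ to $dy'$, for $y'\leq\sigma/\ell$, at rate
\[
(1+o(1))\,\frac{c_qg_n^\bullet(o)}\theta\,(y')^{a-1}\,\frac{\Phi\big((1+o(1))\gamma(y-y')\big)}\gamma\,dy' .
\]
The periodic factor averages to $1$, because the remaining generations form $o(\tau)$ runs of consecutive integers. The other factors converge in $L^1(dy')$, locally uniformly in $y$. In case (B) the limit is the rate \eqref{xi} of $\xi$. In case (A) it is $(y')^{a-1}(y-y')_+\,dy'$, and we write $\xi^{\rm rec}$ for the process with this rate. The successive holding times and jump destinations therefore converge. As neither limit explodes, $y^N$ converges to it on bounded time intervals, uniformly over starting points in a compact set.

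\emph{Entrance from large loads.} The rates of $y^N$ satisfy \eqref{star} in the Appendix. Let $T_K$ be the first time at which $y^N\leq K$. Lemma \ref{jump}(i) gives $\E T_K\leq CK^{-a-1}$.

Suppose that generation $0$ is sampled from $q$. By Lemma \ref{pure}, $y^N$ starts above $K$ with probability tending to $1$. Lemma \ref{jump}(i) then gives $y^N(T_K)\in[\sqrt K,K]$, except with probability $CK^{-a/2}+o(1)$. We use the convergence above from time $T_K$, and then let $K\to\infty$. By Lemma \ref{jump}(ii), $y^N(t)$ converges in law to the limit process at time $t$, started from infinity. The bound on jumps in that lemma shows that time changes of size $o(1)$ do not matter. Case (A) with $\tau=n$ and Lemma \ref{jump}(iii) give (a). Case (B) gives (b).

For (c), fix a large $t$ and apply case (B) to the population at time $n-\lfloor t\tau_N\rfloor$. Except with probability $CK^{-a-1}+o(1)$, the process $y^N$ enters $[0,K]$ by time $1$ and is then approximated by $\xi$. Let $N$, then $K$, then $t$ tend to infinity. Lemma \ref{jump}(iv) gives both claims of (c).

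Finally, every sequence $n\geq N^{1/a}L^b$ has a subsequence that falls under (a), (b) or (c). The claims on $X^{(1)}_n$ and $X_n^{(2)}$ thus hold for all such sequences.
\end{proof}

\section{An additional result: outside the condensation phase}\label{add}

\begin{proof}[Proof of Theorem \ref{none}]
Let $Y^x_n$ and $g^x_n$ solve \eqref{ren} with $Y_0=\delta_x$. We first show that $Y_T^o(E)\to\infty$.

Along each residue class, $g^o_n$ increases to $\sum_j(A^j\kappa^o)_n$. Suppose that this limit is finite at $o$ for every class. By (H2) it is then bounded, and $A1\leq C\kappa^o$ shows that $v=\sum_jA^j1$ is bounded too. Now $Av=v-1$ forces $\rho<1$, a contradiction. So $g_n^o(o)\to\infty$ along one class. The bounds $g_n^o(o)\leq CY^o_{n-1}(E)$ and $Y_n^o(E)\leq CY_{n-1}^o(E)$ give the claim along all classes.

By (H2), for $n\leq T$ the source terms for $\delta_x$ are at least $cf(x)^T$ times those for $\delta_o$. Hence $Y_T^x(E)\geq cf(x)^TY_T^o(E)$. For any $p_0$ and any $x$ with $f(x)>0$,
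\[
p_T(\{x\})\leq\frac{f(x)^T}{Y_T^x(E)}\leq\frac C{Y_T^o(E)}.
\]
Apply Lemma \ref{short}(ii) between times $n-T$ and $n$ to the indicator of each trait present at time $n-T$. W.o.p.\ all these families have frequency at most $C/Y_T^o(E)+o(1)$ at time $n$.

It remains to bound the families founded later. W.o.p.\ the mutants keep the mean fitness above some $c>0$ at times $n-T+1,\dots,n$. By Hoeffding's inequality, a frequency $\varphi$ then becomes at most $C\varphi+L/\sqrt N$ in one generation. These families thus have frequency $o(1)$ at time $n$. Let $T\to\infty$.
\end{proof}

\appendix
\section{Appendix}

A \emph{binomial chain} is a process $(\varphi_n)$ in $[0,1]$, adapted to a filtration $(\mathcal G_n)$, such that given $\mathcal G_n$, the variable $M_{n+1}\varphi_{n+1}$ is binomial with parameters $M_{n+1}$ and $\hat\varphi_n$. Both parameters are $\mathcal G_n$-measurable, and $c_*N\leq M_{n+1}\leq N$ for a fixed $c_*\in(0,1]$. Constants may depend on $c_*$.

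\begin{lemma}\label{bin}
Let $1/(8N)\leq s=o(1)$ and $u\geq0$, and let $T$ be a stopping time.
\begin{itemize}
\item[(i)] If $\hat\varphi_n\leq(1+s)\varphi_n$, then $\Prob(\varphi_r>0)\leq CN\varphi_0(s+1/r)$ for $r\geq1$.
\item[(ii)] If $\hat\varphi_n\leq(1+s)\varphi_n+u$ and $Ns\geq L$, then
\[
\Prob\big(\max_{n\leq T}\varphi_n\geq1/L\big)\leq CNs(\varphi_0+u\,\E T).
\]
\item[(iii)] If $\hat\varphi_n\geq(1+s)\varphi_n+u$ for $n<T$, then for every integer $r\geq0$,
\[
\Prob(T>r+CL/s)\leq\exp\big(1/N-cNs(\varphi_0+ur)\big).
\]
\end{itemize}
\end{lemma}

\begin{proof}
On $[0,1]$, the second derivative of $z\mapsto\log(1-p+pe^{-z})$ is at least $p(1-p)/e$. Put $c_2=1/(4e)$. For $\hat\varphi_n\leq1/2$ and $0\leq x\leq c_*$, we get
\begin{equation}\label{lap}
\E[e^{-Nx\varphi_{n+1}}\mid\mathcal G_n]\geq\exp\big(-Nx(1-c_2x)\hat\varphi_n\big).
\end{equation}
The map $x\mapsto(1+s)x(1-c_2x)$ is increasing on $[0,c_*]$, and has a fixed point $x_*\asymp s$.

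(i) Put $x_r=c_*$ and $x_{j-1}=(1+s)x_j(1-c_2x_j)$. Then $x_j\in[x_*,c_*]$. Also $1/x_{j-1}\geq(1/x_j+c_2)/(1+s)$, which gives $x_0\leq C(s+1/r)$. By \eqref{lap}, $1-e^{-Nx_j\varphi_j}$ is a supermartingale until $\varphi_j\geq1/4$. On $\{\varphi_r>0\}$ its stopped value is at least $c$, because $Nx_*\geq c$ and $\varphi_r\geq1/N$.

(ii) By \eqref{lap}, the drift of $1-e^{-Nx_*\varphi_n}$ is at most $Nx_*u$ while $\varphi_n<1/L$. Its value is at least $c$ when $\varphi_n\geq1/L$. Apply optional stopping.

(iii) For $0\leq\lambda\leq\lambda_0=c_*Ns/2$ and $n<T$,
\[
\E[e^{-\lambda\varphi_{n+1}}\mid\mathcal G_n]\leq e^{-\lambda(1-s/4)\hat\varphi_n}\leq e^{-\lambda(1+s/2)\varphi_n-\lambda u/2}.
\]
Take $\lambda_j=\lambda_0$ for $j\leq r$. Then divide by $1+s/2$ at each step, until $\lambda_m\leq1/N$; this happens for some $m\leq r+CL/s$. Iterating gives $\E[e^{-\lambda_m\varphi_m};T>m]\leq e^{-\lambda_0(\varphi_0+ur/2)}$. Finally, $\lambda_m\varphi_m\leq1/N$.
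\end{proof}

The relative frequency of one of two competing families is a binomial chain, once their total size in the next generation is included in $\mathcal G_n$. The second point below is Kimura's formula \cite{Ki}, with the uniformity we need.

\begin{lemma}\label{pair}
Let $\hat\varphi_n=(1+s)\varphi_n/(1+s\varphi_n)$, where $|s|=o(1)$.
\begin{itemize}
\item[(i)] W.o.p.\ the chain is absorbed in $\{0,1\}$ by time $L^3/(|s|+1/N)$.
\item[(ii)] If $M_n=(\alpha_n+o(1))N$ uniformly and $1/N\leq\varphi_0\leq C/N$, the chain is absorbed at $1$ with probability $(1+o(1))\,\varphi_0\,\Phi\big((1+o(1))2N_es\big)$.
\end{itemize}
\end{lemma}

\begin{proof}
(i) By symmetry, let $s\geq0$. It suffices to show that, from any state, absorption occurs within $CL/(s+1/N)$ steps with probability at least $c$.

If $s\leq1/(2N)$, the mean of $\varphi_n(1-\varphi_n)$ decreases by a factor $1-1/(2N)$ at each step. This product is at least $1/(2N)$ before absorption, and the claim follows.

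Let $s>1/(2N)$, and let $c'$ be small. If $\varphi_0\leq c'/(Ns)$, Lemma \ref{bin}(i) gives extinction by time $\lceil1/s\rceil$ with probability at least $1/2$. Otherwise Lemma \ref{bin}(iii), with $s/4$ in place of $s$, shows that the chain reaches $[1/2,1]$ within $CL/s$ steps with probability at least $c$. From there the supermartingale $1-\varphi_n$ stays below $3/4$ with probability at least $1/3$. While it does, its mean decreases by a factor $1-s/5$ at each step. So it vanishes within $CL/s$ further steps with probability at least $1/4$.

(ii) The case $s=0$ is immediate. Otherwise fix $\vartheta\neq1$ close to $1$, and put $\lambda=2\vartheta N_es$. By the definition of $N_e$, there is a periodic sequence $(\chi_n)$ with
\[
\chi_{n+1}-\chi_n=\vartheta\Big(\frac{N_e}{\alpha_{n+1}N}-1\Big).
\]
Let $\psi_n(x)=x+s\chi_nx(1-x)$. Before absorption, write $h=\varphi_n(1-\varphi_n)\geq1/(2N)$ and $\Delta=\varphi_{n+1}-\hat\varphi_n$. Then
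\[
\psi_{n+1}(\varphi_{n+1})-\psi_n(\varphi_n)=sh\big(1+\chi_{n+1}-\chi_n+O(s)\big)+\psi_{n+1}'(\hat\varphi_n)\Delta-s\chi_{n+1}\Delta^2,
\]
where $\psi_{n+1}'=1+O(s)$. We compute the conditional mean of the exponential of $-\lambda$ times this increment.

Since $\lambda/M_{n+1}=O(s)$, the term linear in $\Delta$ contributes a factor $\exp\big((1+o(1))\lambda^2h/(2M_{n+1})\big)$. It tilts the binomial law to one with parameter $\tilde p=\hat\varphi_n+O(sh)$. Put $\tilde\Delta=\varphi_{n+1}-\tilde p$. Under the tilted law, $N^2\tilde\E\tilde\Delta^4\leq Ch^2$, and $\tilde\E e^{N\tilde\Delta^2}\leq C$ by Hoeffding's inequality. From $e^z-1\leq ze^z$ and the Cauchy--Schwarz inequality, $\tilde\E e^{Cs^2N\tilde\Delta^2}\leq1+C's^2h$. Since $\Delta^2\leq2\tilde\Delta^2+Cs^2h^2$, the quadratic term contributes a factor $\exp(o(\lambda sh))$, the lower bound coming from Jensen's inequality. Altogether,
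\[
\log\E\big[e^{-\lambda(\psi_{n+1}(\varphi_{n+1})-\psi_n(\varphi_n))}\mid\mathcal G_n\big]=\lambda sh\,(\vartheta-1+o(1)).
\]
As $\lambda s>0$, the bounded process $e^{-\lambda\psi_n(\varphi_n)}$ is a supermartingale for $\vartheta<1$ and a submartingale for $\vartheta>1$. We have $\psi_n(0)=0$ and $\psi_n(1)=1$. By optional stopping, the absorption probability lies between the two corresponding values of
\[
\frac{1-e^{-\lambda\psi_0(\varphi_0)}}{1-e^{-\lambda}}=(1+o(1))\,\varphi_0\,\Phi(\lambda).
\]
Let $\vartheta\to1$.
\end{proof}

We finally consider jump processes on $[0,\infty)$, not necessarily Markov, whose rate from $y$ to $dy'$ has a density $\mathsf r$ satisfying
\begin{equation}\label{star}
c\,(y')^{a-1}(y-y')_+\leq\mathsf r\leq C\,(y')^{a-1}\big((y-y')_++e^{-|y-y'|/2}\big).
\end{equation}
Both $\xi$ and $\xi^{\rm rec}$ are of this kind. For a process in discrete time, the rate is the transition probability divided by the length of a step.

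\begin{lemma}\label{jump}
\begin{itemize}
\item[(i)] Assume \eqref{star}. Let $K$ be large, and start above $K$. The entrance time $T_K$ in $[0,K]$ has mean at most $CK^{-a-1}$. The entrance point has a density that is at most $Cy^{a-1}/K^a$, and at least $c/K$ on $[K/4,K/2]$.
\item[(ii)] The processes $\xi$ and $\xi^{\rm rec}$ do not explode. For $u\leq t/2$, they jump during $[t-u,t+u]$ with probability at most $Cu(1+1/t)$, whatever the starting point. Their laws at time $t>0$ converge in total variation as the starting point tends to infinity.
\item[(iii)] For $\xi^{\rm rec}$, this limit has density
\[
r_t(y)=t\,y^{a-1}\int_y^\infty e^{-tR(z)}dz,\qquad\text{where }R(z)=\frac{z^{a+1}}{a(a+1)}.
\]
\item[(iv)] The process $\xi$ is reversible for the Gamma law. It converges to this law in total variation, uniformly in the starting point.
\end{itemize}
\end{lemma}

\begin{proof}
(i) Consider the function $\max(y,K/2)^{-a-1}$ at a point $y>K$. Jumps below $y/2$ occur at rate at least $cy^{a+1}$, and increase it by at least $y^{-a-1}$. Upward jumps occur at rate at most $Cy^{a-1}$, and decrease it by at most $y^{-a-1}$. Its drift is therefore at least $c$. As it is bounded by $CK^{-a-1}$, the bound on $\E T_K$ follows.

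From any $z>K$, the total rate into $[0,K]$ is of order $zK^a$. Dividing \eqref{star} by this rate gives the bounds on the density.

(ii) For both processes, the generator applied to $y^{a+1}$ is at most $C-cy^{2a+2}$. This excludes explosion. By Jensen's inequality, it also bounds the moment of order $a+1$ at time $t$ by $C(1+1/t)$. The total jump rate is at most $C(1+y^{a+1})$, which gives the bound on jumps.

Start two copies above $K^{2^J}$, and consider the levels $K^{2^j}$ for $j=J,\dots,0$. By (i), a copy skips a level with total probability at most $CK^{-a}$. At each level the two entrance points can be coupled to agree with probability at least $c$. Once they agree, let the copies make the same moves. Except with probability $(1-c)^J+CK^{-a}$, the copies then coincide from their entrance in $[0,K]$ on, up to a time shift of mean at most $CK^{-a-1}$. By the bound on jumps, their laws at time $t$ are arbitrarily close when $J$ and $K$ are large. The Cauchy criterion gives the limit.

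(iii) The total jump rate of $\xi^{\rm rec}$ is $R(y)$, and $R''(y)=y^{a-1}$. By Fubini's theorem, $\int r_t=\int tR'e^{-tR}=1$. Put $I(y)=\int_y^\infty e^{-tR}$. After division by $y^{a-1}$, the forward equation for $r_t$ reads
\[
I(y)-t\int_y^\infty Re^{-tR}=-tR(y)I(y)+t\int_y^\infty(z-y)R''(z)I(z)\,dz .
\]
Both sides vanish at infinity. Their derivatives in $y$ agree, because $t\int_y^\infty R''I=e^{-tR(y)}-tR'(y)I(y)$. So $r_t$ solves the equation.

A non-negative solution dominates the minimal one, and both have mass $1$. Hence the process started from $r_u$ has density $r_{u+t}$ at time $t$. As $u\to0$, the mass of $r_u$ escapes to infinity, and (ii) identifies the limit.

(iv) Reversibility follows from $\Phi(z)=e^z\Phi(-z)$. From every state, the rate into $dy'\subset[0,1]$ is at least $\Phi(-1)(y')^{a-1}dy'$. The total jump rate is bounded on $[0,1]$. Decomposing at the last jump, the law of $\xi_1$ dominates $c\,(y')^{a-1}dy'$ on $[0,1]$, for every starting point. This is Doeblin's condition.
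\end{proof}

\end{document}
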